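\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[arrow,matrix]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Seeds beyond Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

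\begin{abstract}
A seed is an algebra that maps to a big Cohen-Macaulay algebra. We determine the dimensions and characteristics in which Dietz's theorems on seeds hold. Over a complete local domain, all integral extensions of seeds are seeds if and only if the characteristic is positive or the dimension is at most two. Base change along $R\to S$ preserves seeds when $S$ has positive characteristic or one of the two rings has dimension at most two, and it can fail in every other case. In equal characteristic zero and in mixed characteristic, we construct big Cohen-Macaulay algebras that map to no reduced one, and pairs that map to no common one. We also show that rational singularities need not be BCM-rational.
\end{abstract}

\maketitle

\section{Introduction}

Big Cohen-Macaulay algebras exist over every complete local domain, by work of Hochster and Huneke in equal characteristic \cite{HH92,HH95} and of Andr\'e in mixed characteristic \cite{An1}. Dietz \cite{D} studied the whole class of these algebras by means of \textit{seeds}, the algebras that map to one of them. In positive characteristic he proved that seeds are stable under integral extension, tensor product and base change, that they are detected by durable colon-killers, and that each of them maps to a big Cohen-Macaulay domain.

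Later extensions of these theorems concern restricted classes of algebras. In equal characteristic zero, Dietz and R.G.\ \cite{DR} proved them for \textit{rational seeds}, which map to ultraproducts of seeds of positive characteristic. They asked whether every seed is rational. In mixed characteristic, Ma and Schwede \cite[Theorem G]{MS} proved that any set of \textit{perfectoid} big Cohen-Macaulay algebras maps to a common one, and base change for such algebras is treated in \cite{An2} and \cite[Appendix A]{MSTWW}. Here we consider arbitrary seeds. Throughout, ``characteristic zero'' includes mixed characteristic.

Theorem~\ref{intmain} shows that each of Dietz's theorems on integral extensions, on colon-killers and on domains holds over a complete local domain $R$ \textit{if and only if} $R$ has positive characteristic or $\dim R\leq 2$. Every other $R$, even a regular one, has a big Cohen-Macaulay algebra that maps to no reduced big Cohen-Macaulay algebra. Thus there are seeds that are not rational, and there are big Cohen-Macaulay algebras that map to no perfectoid one; see Corollary~\ref{notperfd}.

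The same dimensions and characteristics govern tensor products. By Theorem~\ref{product}, every complete local domain of characteristic zero and dimension at least three has a quadratic extension with two big Cohen-Macaulay algebras that map to no common one. In dimension three and equal characteristic zero, Theorem~\ref{cones} gives such a pair over every ring that has a Cohen-Macaulay tangent cone and does not have minimal multiplicity. These rings are not BCM-rational, although some of them have rational singularities. This disproves the characterization of rational singularities proposed in \cite[Section 3]{MS}; see also \cite[Section 9]{Y}.

Theorem~\ref{basechange} settles base change. Let $R\to S$ be a local map of complete local domains and let $B$ be any big Cohen-Macaulay $R$-algebra. If $S$ has positive characteristic, or $\dim R\leq 2$, or $\dim S\leq 2$, then there is a commutative square
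$$\xymatrix{B\ar[r] & C\\ R\ar[r]\ar[u] & S\ar[u]}$$
in which $C$ is a big Cohen-Macaulay $S$-algebra. The positive cases that need new arguments are those in which $\dim R=2<\dim S$, and those in which $R$ has mixed and $S$ has positive characteristic. In all remaining dimensions and characteristics we give a counterexample.

The counterexamples need a source of big Cohen-Macaulay algebras other than Frobenius or perfectoid methods. Theorem~\ref{cosimp} provides one: a cosimplicial algebra of maximal depth yields a big Cohen-Macaulay algebra. In Theorem~\ref{forcing} we apply it to a divided power algebra that kills a chosen local cohomology class. The positive result for $\dim R=2$ rests on Proposition~\ref{almostfree}, which says that reflexive modules become almost free over $R^+$. In the last section we answer Dietz's question whether solid algebras are seeds in positive characteristic.

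\section{Notation and Background}

Rings are commutative with identity, and local rings are Noetherian. We write $(R,\fm)$ for a local ring and $d$ for its dimension. For a domain $R$, the ring $R^+$ is its integral closure in an algebraic closure of its fraction field.

\subsection{Big Cohen-Macaulay algebras and seeds}

An $R$-algebra $B$ is \textit{big Cohen-Macaulay} if some system of parameters is a regular sequence on $B$; this includes the condition $\fm B\neq B$. It is \textit{balanced} if this holds for all systems of parameters. A \textit{seed} is an $R$-algebra that maps to a big Cohen-Macaulay $R$-algebra. We use the following facts freely.

The $\fm$-adic completion of a big Cohen-Macaulay algebra is balanced \cite[Corollary 8.5.3]{BH}. Hence, if $R\subseteq R'$ is a module-finite extension of local rings, an $R'$-algebra is a seed over $R'$ exactly when it is a seed over $R$. Over a regular local ring, the balanced big Cohen-Macaulay algebras are the faithfully flat algebras \cite[p.~77]{HH92}. A direct limit of seeds is a seed \cite[Lemma 3.2]{D}.

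\begin{lemma}\label{cohom}
An $R$-algebra $B$ with $H^i_\fm(B)=0$ for $i<d$ and $H^d_\fm(B)\neq 0$ is a seed.
\end{lemma}
\begin{proof}
Let $\mathbf x$ be a system of parameters. The Koszul cochain complex $K^\bullet(\mathbf x;B)$ is quasi-isomorphic to $K^\bullet(\mathbf x;H^d_\fm(B))[-d]$. So the higher Koszul homology of $B$ vanishes and $B/\mathbf xB\neq 0$. Then $\mathbf x$ is quasi-regular on $B$ \cite[Tag 062I]{St}, and so it is regular on the completion of $B$ \cite[Theorem 8.5.1]{BH}.
\end{proof}

An element $c$ of an $R$-algebra $T$ is a \textit{durable colon-killer} if no power of $c$ lies in $\bigcap_n\fm^nT$ and
$$c\,\big((x_1,\ldots,x_i)T:_T x_{i+1}\big)\subseteq (x_1,\ldots,x_i)T\qquad(0\leq i<d)$$
for every system of parameters. It is a \textit{weak} one if the inclusions are required only for the systems $x_1^n,\ldots,x_d^n$ obtained from one fixed system.

\begin{thm}[Theorems 4.8, 6.9, 7.8, 8.4 and 8.10, \cite{D}]\label{dietz}
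Let $R$ be a complete local domain of positive characteristic. An $R$-algebra with a weak durable colon-killer is a seed. Integral extensions and tensor products of seeds are seeds. Every seed maps to an absolutely integrally closed, $\fm$-adically separated, quasilocal, balanced big Cohen-Macaulay domain. Base change along a local map to a complete local domain preserves seeds.
\end{thm}

\subsection{Solid algebras}

An algebra $T$ over a complete local domain $R$ is \textit{solid} if $\Hom_R(T,R)\neq 0$, or equivalently if $H^d_\fm(T)\neq 0$. Seeds are solid. Solidity is preserved by tensor products and by base change to Noetherian domains. See \cite[Sections 2 and 10]{Ho}.

\begin{lemma}\label{value}
Let $T$ be solid over the complete local domain $R$, and let $v$ be a real valuation that is nonnegative on $R$. If $c\in R$ and $c^q\in\fm^{nq}T$ for infinitely many $q$, then $v(c)\geq n\,v(\fm)$.
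\end{lemma}
\begin{proof}
There is an $R$-linear $\phi:T\to R$ with $\phi(1)\neq 0$. Then $\phi(1)c^q\in\fm^{nq}$, and we let $q$ grow.
\end{proof}

\begin{lemma}[Section 12, \cite{Ho}]\label{dimtwo}
Over a complete local domain of dimension at most two, solid algebras are seeds.
\end{lemma}
\begin{proof}
Let $T$ be solid. Apply Lemma~\ref{cohom} to $T$ if $d=0$, to $T/H^0_\fm(T)$ if $d=1$, and to the ring of sections of $T$ on the punctured spectrum of $R$ if $d=2$.
\end{proof}

\section{Cosimplicial Algebras and Seeds}

We regard a cosimplicial $R$-module $M$ as a complex in nonnegative degrees, and $H^i_\fm(M)$ denotes the local cohomology of this complex. Tensor products and symmetric or divided powers of cosimplicial objects are formed termwise.

\begin{lemma}\label{EZ}
Let $M$ be a cosimplicial $R$-module with $H^i_\fm(M)=0$ for $i<d$, and let $P$ be a cosimplicial abelian group with free terms. Then $H^i_\fm(M\otimes_\zz P)=0$ for $i<d$.
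\end{lemma}
\begin{proof}
By the Eilenberg--Zilber theorem, $M\otimes P$ is homotopy equivalent over $R$ to the tensor product of the two complexes. Filter the latter by the degree in $P$. The quotients are direct sums of copies of $M[-q]$ with $q\geq 0$, and only finitely many $q$ contribute to any one degree.
\end{proof}

We now kill the higher cohomology of a cosimplicial algebra by adjoining variables. This procedure is familiar from rational homotopy theory and from the theory of affine stacks \cite{T}. What matters here is that it does not lower depth.

\begin{thm}\label{cosimp}
Let $(R,\fm)$ be a local ring, and let $C$ be a cosimplicial $R$-algebra with $H^i_\fm(C)=0$ for $i<d$ and $H^d_\fm(C)\neq 0$. Then $H^0(C)$ maps to a balanced big Cohen-Macaulay $R$-algebra $B$ such that every element of $H^d_\fm(R)$ that vanishes in $H^d_\fm(C)$ vanishes in $H^d_\fm(B)$.
\end{thm}
\begin{proof}
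Choose a normalized cocycle representing each class in $H^i(C)$, for all $i\geq 1$. Form the complex of free abelian groups with zero differential that has a basis element in degree $i$ for each chosen cocycle of degree $i$. Enlarge it by adding, for each such basis element, a new one in degree $i-1$ that maps onto it. The Dold--Kan correspondence turns these two complexes into cosimplicial abelian groups $K\subseteq E$, with a map $K\to C$. The terms of $K$, $E$ and $P=E/K$ are free. Put
$$C_1=C\otimes_{\Sym K}\Sym E.$$
The map $H^i(C)\to H^i(C_1)$ is zero for $i\geq 1$, since $E$ is acyclic.

Each $C_1^n$ is a polynomial ring over $C^n$ on a lift of a basis of $P^n$. The filtration by degree is compatible with the cosimplicial maps, and its quotients are $C\otimes\Sym^jP$. By Lemma~\ref{EZ}, $H^i_\fm(C_1/C)=0$ for $i<d$. Hence $H^i_\fm(C_1)=0$ for $i<d$, and $H^d_\fm(C)\to H^d_\fm(C_1)$ is injective.

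Repeat the construction, and let $C_\infty$ be the direct limit of $C\to C_1\to C_2\to\cdots$. It has no cohomology in positive degrees, so it is quasi-isomorphic to the ring $B_0=H^0(C_\infty)$. Thus $H^i_\fm(B_0)=0$ for $i<d$, and $H^d_\fm(C)$ injects into $H^d_\fm(B_0)$, compatibly with the maps from $H^d_\fm(R)$. By Lemma~\ref{cohom}, $B_0$ maps to a balanced big Cohen-Macaulay algebra $B$.
\end{proof}

\begin{remk}
Let $R$ be a local domain essentially of finite type over a field of characteristic zero. Roberts deduced from Grauert--Riemenschneider vanishing that the \v Cech algebra of a resolution of singularities satisfies the hypotheses of Theorem~\ref{cosimp}; see \cite[Proposition 3.20]{IMSW}. So the theorem constructs a big Cohen-Macaulay $R$-algebra without reduction modulo $p$. For maps from such complexes to functorially given big Cohen-Macaulay algebras, see \cite{Sc}.
\end{remk}

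\section{Forcing Relations in Dimension Three}\label{secforce}

In this section $(A,\fn)$ is a complete regular local ring of characteristic zero and dimension three, with $\fn=(x,y,z)$. We assume that either $\qq\subseteq A$ or $x$ is a prime number $p$. We put $\fn^j=A$ for $j\leq 0$.

\begin{defn}
A \textit{weighted $A$-algebra} is a local $A$-algebra $(R,\fm)$ with an $A$-basis $b_0=1,b_1,\ldots,b_s$ and nonnegative integers $w_0=0,w_1,\ldots,w_s$ such that the submodules
$$F^j=\bigoplus_i\fn^{j-w_i}b_i\qquad(j\in\zz)$$
satisfy $F^jF^l\subseteq F^{j+l}$.
\end{defn}

Fix a weighted $A$-algebra $R$. Let $X$ be the blowup of $\fn$, with standard charts $X_1,X_2,X_3$ belonging to $x_1=x$, $x_2=y$, $x_3=z$. Let $\cO_X(j)$ be the $j$th power of the invertible ideal $\fn\cO_X$, and put
$$\cA(j)=\bigoplus_i\cO_X(j-w_i)\,b_i,\qquad\cA=\cA(0),\qquad\Lambda=\cA(X_1\cap X_2\cap X_3).$$
Then $\cA$ is a sheaf of $R$-algebras, and $\Lambda\subseteq R_{xyz}$. The elements $x,y,z$ are unit multiples of one another in $\Lambda$.

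We say that $f\in\Lambda$ \textit{has divided powers} if $f^j/j!\in\Lambda$ for all $j$. By the binomial theorem, these elements form an ideal of $\Lambda$. This ideal contains $x$, and it is all of $\Lambda$ when $\qq\subseteq A$.

Put $H=H^3_\fm(R)$. The exact sequences $0\to\cO_X(j+1)\to\cO_X(j)\to\cO_{\pp^2}(j)\to 0$ and Serre vanishing give, for all $j\in\zz$,
$$H^0(X,\cA(j))=F^j,\qquad H^1(X,\cA(j))=0.$$
They also show that the modules $H_j=H^2(X,\cA(j))$ form a decreasing filtration of $H$ by submodules of finite length, with union $H$, and that
$$H_j/H_{j+1}=\bigoplus_iH^2(\pp^2,\cO(j-w_i))\,b_i.$$

For the next two results, suppose that $k\geq 1$ is an integer such that
\begin{equation}\label{weights}
w_1=2k\quad\text{and}\quad w_i\geq k\ \text{ for all } i\geq 1.
\end{equation}
Let $h\in\fn^{2k}$, and put $a=(b_1+h)/(xyz)^k$. This element lies in $x^{-k}\Lambda$, so it defines a \v Cech class $\alpha\in H_{-k}$.

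\begin{lemma}\label{lefschetz}
If $r\in R$ and $r\alpha\in H_0$, then $r\in F^k$.
\end{lemma}
\begin{proof}
We have $F^k\alpha\subseteq H_0$, and $R=A+F^k$ by (\ref{weights}). So it suffices to show that $r\alpha\notin H_0$ when $r\in A$ has order $j<k$. The $b_1$-component of the image of $r\alpha$ in $H_{j-k}/H_{j-k+1}$ is the class of $\bar r/(\bar x\bar y\bar z)^k$ in $H^2(\pp^2,\cO(j-3k))$, where bars denote initial forms. This class is nonzero, because a nonzero form of degree less than $k$ is not in $(\bar x^k,\bar y^k,\bar z^k)$. Since $H_0\subseteq H_{j-k+1}$, we are done.
\end{proof}

To kill $\alpha$, we adjoin a $1$-cochain whose coboundary is $a$. In geometric terms, we pass to a gerbe over $X$ banded by the divided power hull of a line bundle. The divided powers make all higher powers of the new cochain cohomologically trivial.

\begin{thm}\label{forcing}
Let $R$ be a weighted $A$-algebra satisfying \textup{(\ref{weights})}, and let $h\in\fn^{2k}$. Suppose that $(b_1+h)/x^{2k}$ has divided powers. Then there is a balanced big Cohen-Macaulay $R$-algebra $B$ with
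$$b_1+h\in(x^k,y^k,z^k)B.$$
\end{thm}
\begin{proof}
\textit{Step 1: a cosimplicial algebra.} For a weakly increasing sequence $\sigma=(\sigma_0,\ldots,\sigma_n)$ in $\{1,2,3\}$, put $X_\sigma=\bigcap_qX_{\sigma_q}$ and $x_\sigma=x_{\sigma_0}$. Then $x_\sigma$ generates $\cO_X(1)$ on $X_\sigma$. The modules $D(j)^n=\prod_\sigma\cA(j)(X_\sigma)$ form a cosimplicial module $D(j)$, whose normalization is the alternating \v Cech complex of $\cA(j)$. We view $a$ as a normalized $2$-cocycle of $D(-k)$, by putting $a(1,2,3)=a$ and giving all other triples the value zero.

For each $\sigma$, adjoin to $\qq\otimes\cA(X_\sigma)[1/x_\sigma]$ elements $\tau_{qr}$, for $0\leq q\leq r\leq n$, subject to
$$\tau_{rs}-\tau_{qs}+\tau_{qr}=a(\sigma_q,\sigma_r,\sigma_s)\qquad(q\leq r\leq s).$$
As $a$ is a normalized cocycle, the result is the polynomial ring on $\tau_{01},\ldots,\tau_{0n}$. Let $C_\sigma$ be its $\cA(X_\sigma)$-subalgebra generated by all the elements $(x_\sigma^k\tau_{qr})^j/j!$.

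If one of the values $a(\sigma_q,\sigma_r,\sigma_s)$ is nonzero, then $\cA(X_\sigma)=\Lambda$. In that case $x_\sigma^ka$ is a unit multiple of $(b_1+h)/x^{2k}$, so it has divided powers. It follows that $C_\sigma$ is the divided power polynomial algebra over $\cA(X_\sigma)$ on $x_\sigma^k\tau_{01},\ldots,x_\sigma^k\tau_{0n}$.

Put $C^n=\prod_\sigma C_\sigma$. Given an order-preserving map $\theta$ and a sequence $\sigma$, define $C_{\sigma\theta}\to C_\sigma$ by restricting sections of $\cA$ and sending $\tau_{qr}$ to $\tau_{\theta(q)\theta(r)}$. This makes $C$ a cosimplicial $R$-algebra.

\textit{Step 2: its underlying complex.} Let $G_j\subseteq C$ consist of the elements of degree at most $j$ in the $\tau_{qr}$. Then $G_0=D(0)$ and
$$G_j/G_{j-1}=D(jk)\otimes_\zz\Gamma^j(K).$$
Here $\Gamma^j$ is the $j$th divided power, and $K^n\cong\zz^n$ is generated by the $\tau_{qr}$ with the relations $\tau_{qs}=\tau_{qr}+\tau_{rs}$.

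The cosimplicial group $K$ is dual to the nerve of the group $\zz$. Hence $\Gamma^j(K)$ is dual to the $j$th symmetric power of that nerve, which is the degree $j$ part of the bar complex computing $\Tor^{\zz[t]}(\zz,\zz)$. Therefore $\Gamma^j(K)$ is contractible for $j\geq 2$, and $K$ is homotopy equivalent to $\zz[-1]$, with generator $\tau_{01}$. By the Eilenberg--Zilber theorem, $G_1\to C$ is a quasi-isomorphism and $G_1/G_0\simeq D(k)[-1]$.

\textit{Step 3: its local cohomology.} For $M=D(j)$ or $M=G_1$, let $M_\infty$ be obtained by inverting $x_\sigma$ in the factor indexed by $\sigma$. On that factor $\fn$ generates the same ideal as the nonzerodivisor $x_\sigma$. So $H^i_\fm(M)=H^{i-1}(M_\infty/M)$. Now $D(j)_\infty$ is the \v Cech complex of $R$ on the punctured spectrum, with cohomology $R,0,H$ in degrees $0,1,2$. Thus
$$H^0_\fm(D(j))=H^2_\fm(D(j))=0,\qquad H^1_\fm(D(j))=R/F^j,\qquad H^3_\fm(D(j))=H/H_j.$$
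Since $F^0=R$, Step 2 gives $H^0_\fm(C)=H^1_\fm(C)=0$ and an exact sequence
$$0\to H^2_\fm(C)\to R/F^k\overset{\partial}{\longrightarrow}H/H_0\to H^3_\fm(C).$$
The $1$-cochain of $(G_1)_\infty$ with all components equal to $\tau_{01}$ has coboundary $\tau_{12}-\tau_{02}+\tau_{01}=a$. Hence $\partial(r)=\pm r\alpha$.

By Lemma~\ref{lefschetz}, $\partial$ is injective, so $H^2_\fm(C)=0$. The module $R/F^k$ has finite length and $H/H_0$ does not, so $H^3_\fm(C)\neq 0$. Finally, $\alpha$ vanishes in $H^3_\fm(C)$.

Theorem~\ref{cosimp} now gives a balanced big Cohen-Macaulay algebra $B$ such that $\alpha$ vanishes in $H^3_\fm(B)$. As $x,y,z$ is a regular sequence on $B$, the map $B/(x^k,y^k,z^k)B\to H^3_\fm(B)$ is injective. It sends $b_1+h$ to the image of $\alpha$.
\end{proof}

\begin{exam}
Roberts \cite{Ro} showed that over $A=\mathbb C[[x,y,z]]$ the polynomial $f=x^2y^2z^2-x^3U_1-y^3U_2-z^3U_3$ defines a solid algebra. This algebra is not a seed, because it is not pure over $A$. However, $A[U_1,U_2,U_3]/(f^2)$ is a seed. To see this, apply Theorem~\ref{forcing} to $A[t]/(t^2)$ with $k=3$, $b_1=t$ and $h=x^2y^2z^2$.
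\end{exam}

The following variant also works in mixed characteristic. From now on we put
$$I=(x^4,y^4,z^4)A,\qquad h_0=(xyz)^3.$$

\begin{cor}\label{quadratic}
Let $c\in\fn^{18}$. The ring $A[t]/(t^2-c)$ has balanced big Cohen-Macaulay algebras $B_c$ and $B'_c$ with $t+h_0\in IB_c$ and $t\in IB_c'$.
\end{cor}
\begin{proof}
Give $t$ weight $8$ and take $k=4$. Since $h_0/x^8\in x\Lambda$, this element has divided powers. For $u=t/x^8$ we have $u^2\in x^2\Lambda$, so $u^j\in x^{j-1}\Lambda$ for $j\geq 1$. As the $p$-adic order of $j!$ is at most $j-1$, the element $u$ has divided powers as well. Apply Theorem~\ref{forcing} with $h=h_0$ and with $h=0$.
\end{proof}

\section{Integral Extensions of Seeds}

Let $R$ be a complete local domain of characteristic zero with $d\geq 3$. By the Cohen structure theorem, $R$ is module-finite over a ring $A_d=A[[x_4,\ldots,x_d]]$, where $A$ is as in Section~\ref{secforce}. Fix a balanced big Cohen-Macaulay $R$-algebra $B_R$. The next lemma transfers our examples from $A$ to $R$.

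\begin{lemma}\label{transfer}
If $B$ is a faithfully flat $A$-algebra, then $B\otimes_AB_R$ is a balanced big Cohen-Macaulay $R$-algebra. An $R$-algebra $T$ with $h_0\in IT$ is not a seed.
\end{lemma}
\begin{proof}
The algebra $B\otimes_AB_R$ is faithfully flat over $B_R$, which gives the first claim. A balanced big Cohen-Macaulay $R$-algebra is faithfully flat over $A_d$, and hence over $A$. As $h_0\notin I$, the second claim follows.
\end{proof}

For the positive direction we need an argument of the kind used for minimal solid algebras in \cite{Ho}.

\begin{lemma}\label{solidprime}
Let $R$ be any complete local domain and let $S$ be a Noetherian solid $R$-algebra. Then $S/P$ is solid for some prime $P$, and every module-finite extension of $S$ is solid.
\end{lemma}
\begin{proof}
The functor $H^d_\fm$ is right exact. A prime filtration of $S$ shows that $H^d_\fm(S/P)\neq 0$ for some prime $P$; choose $P$ maximal with this property. Let $T$ be a module-finite extension of $S$, and let $Q$ be a prime of $T$ over $P$. Embed $T/Q$ in $(S/P)^r$ with torsion cokernel. By the choice of $P$, the functor $H^d_\fm$ kills this cokernel. So $H^d_\fm(T)$ maps onto $H^d_\fm(S/P)^r\neq 0$.
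\end{proof}

\begin{thm}\label{intmain}
For a complete local domain $(R,\fm)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ has positive characteristic or $\dim R\leq 2$.
\item[(b)] Every integral extension of a seed is a seed.
\item[(c)] Every $R$-algebra with a durable colon-killer is a seed.
\item[(d)] Every seed maps to a reduced big Cohen-Macaulay algebra.
\item[(e)] Every seed maps to an absolutely integrally closed, $\fm$-adically separated, quasilocal, balanced big Cohen-Macaulay domain.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that (a) fails. Take $c=0$ in Corollary~\ref{quadratic}, and put $B=B_c\otimes_AB_R$. By Lemma~\ref{transfer}, $B$ is a balanced big Cohen-Macaulay $R$-algebra. It contains an element $t$ with
$$t^2=0,\qquad t+h_0\in IB.$$
By the same lemma, no $B$-algebra $T$ with $t\in IT$ is a seed. In particular no reduced $B$-algebra is a seed, so (d) and (e) fail.

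Now let $T=B[t/x^4]\subseteq B_x$. Since $t^2=0$, we have $T=B+B\cdot(t/x^4)$. So $T$ is a module-finite extension of $B$, and $x^4T\subseteq B$. It is not a seed, because $t\in IT$. Thus (b) fails.

Multiplication by $x^4$ carries a relation on parameters in $T$ to one in $B$, where it is trivial. So $x^4$ kills the colon modules of $T$. If $x^{4N}\in\bigcap_n\fm^nT$, then $x^{4N+4}\in\bigcap_n\fm^nB$. This is impossible, since $B$ is faithfully flat over $A_d$. Hence $x^4$ is a durable colon-killer in $T$, and (c) fails.

Conversely, assume (a). By Theorem~\ref{dietz} we may suppose $d\leq 2$, so that seeds and solid algebras coincide by Lemma~\ref{dimtwo}. An integral extension of a seed $S$ is a direct limit of module-finite extensions of finitely generated subalgebras of $S$. So (b) follows from Lemma~\ref{solidprime}.

Call a seed \textit{minimal} if no proper quotient of it is a seed. Lemma~\ref{solidprime} shows that minimal seeds of finite type are domains. By \cite[Lemma 7.1]{D}, all minimal seeds are then domains. The proof of \cite[Theorem 7.8]{D} uses the characteristic only through this fact and (b). It therefore gives (e), and hence (d).

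For (c), let $c$ be a durable colon-killer in $T$, and suppose that $H^d_\fm(T)=0$. Let $d=2$, with parameters $x,y$, and let $k\geq 1$. For some $n$ there is an equation $(xy)^n=ax^{n+k}+by^{n+k}$ in $T$. Then $cb=b'x^n$ for some $b'\in T$, so $x^n$ kills $cy^n-cax^k-b'y^{n+k}$. Hence $c$ kills this element too, and $y^n(c^2-cb'y^k)\in x^kT$. It follows that $c^3\in(x^k,y^k)T$ for every $k$, a contradiction. If $d=1$, an equation $x^n=ax^{n+k}$ gives $c\in x^kT$ in the same way. If $d=0$, then $T=0$, which is again impossible. So $T$ is solid, and therefore a seed.
\end{proof}

\begin{cor}\label{notperfd}
Let $R$ be a complete local domain with $d\geq 3$. If $R$ has mixed characteristic, some balanced big Cohen-Macaulay $R$-algebra maps to no perfectoid big Cohen-Macaulay $R$-algebra. If $R$ contains $\qq$, some balanced big Cohen-Macaulay $R$-algebra is not a rational seed.
\end{cor}
\begin{proof}
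Perfectoid rings are reduced \cite[2.1.3]{CS}, and rational seeds map to big Cohen-Macaulay domains \cite[Theorem 4.3]{DR}. So the algebra $B$ of the preceding proof serves in both cases.
\end{proof}

The second statement answers \cite[Question 2.7]{DR}.

\section{Reflexive Modules in Dimension Two}

This section prepares the base change theorem. Let $R$ be a complete local domain of dimension two and characteristic zero, and let $L$ be the fraction field of $R^+$. Let $v$ be a real valuation of $L$ that is nonnegative on $R^+$. A \textit{level} is a normal domain $R'\subseteq R^+$ that is module-finite over $R$. Weil divisors pull back along inclusions of levels, and by a \textit{divisor} we mean an element of the direct limit of the groups of Weil divisors.

Let $N$ be a finitely generated reflexive module over a level $R'$, and put $N_L=N\otimes_{R'}L$. The module $N$ is free in codimension one. So a nonzero $w\in N_L$ has a divisor $\dv w$, whose coefficient at a height one prime of a sufficiently large level is the order to which $w$ vanishes there. The elements with $\dv w\geq 0$, together with $0$, form the union $N^+$ of the reflexive hulls $(N\otimes_{R'}R'')^{**}$ over all levels $R''\supseteq R'$. For a basis $e=(e_1,\ldots,e_r)$ of $N_L$, let $Z(e)$ be the divisor of $e_1\wedge\cdots\wedge e_r$, computed in $(\bigwedge^rN)^{**}$.

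\begin{lemma}\label{uniform}
Each level $R'$ contains an element $g\neq 0$ such that, for every finitely generated reflexive $R'$-module $M$, multiplication by $g$ on $M$ factors through a finitely generated free $R'$-module.
\end{lemma}
\begin{proof}
Let $R'$ be module-finite over a complete regular local ring $A'$. Both $R'$ and $M$ are free over $A'$. Clear denominators in the separability idempotent of the extension of fraction fields. This gives an element $\sum a_i\otimes a_i'\in R'\otimes_{A'}R'$ that is killed by every $r\otimes 1-1\otimes r$ and has $g=\sum a_ia_i'\neq 0$. The map $m\mapsto\sum a_i\otimes a_i'm$ from $M$ to the free module $R'\otimes_{A'}M$ is $R'$-linear. Its composite with the multiplication map is $g$.
\end{proof}

\begin{lemma}\label{nu}
For a divisor $D$, put $\nu(D)=\inf\{v(\lambda)\mid\lambda\in L^\times,\ \dv\lambda\geq D\}$. Then $\nu$ is real-valued and additive, it is nonnegative on effective divisors, and $\nu(\dv\lambda)=v(\lambda)$.
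\end{lemma}
\begin{proof}
The last two claims follow from the definition, as does subadditivity. Hence $\nu(D)+\nu(-D)\geq 0$, and $\nu$ is finite. Taking powers and roots in $L$ shows that $\nu(nD)=n\nu(D)$ for $n\geq 1$.

Let $D$ be defined at the level $R'$, and apply Lemma~\ref{uniform} to the fractional ideal of $nD$. We get $g=\sum\lambda_i\mu_i$ with $\dv\lambda_i\geq nD$ and $\dv\mu_i\geq -nD$. Some term has value at most $v(g)$. So $n(\nu(D)+\nu(-D))\leq v(g)$ for all $n$, and $\nu(-D)=-\nu(D)$. Together with subadditivity, this gives additivity.
\end{proof}

The proof of the next result is modeled on the absolute Siegel lemma of Roy and Thunder \cite{RT}, with symmetric powers in rank two and an inequality of Mordell's type in higher rank. A related result for graded rings is the equality of solid closure and graded dagger closure, due to Brenner and St\"abler \cite{BS}.

\begin{prop}\label{almostfree}
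Let $N$ be a finitely generated reflexive module over a level $R'$, and let $\epsilon>0$. There are a level $R''\supseteq R'$ and a nonzero $c\in R''$ with $v(c)<\epsilon$ such that $c$ multiplies $(N\otimes_{R'}R'')^{**}$ into a finitely generated free submodule.
\end{prop}
\begin{proof}
Put $|e|=\nu(Z(e))$. Changing the basis $e$ by a matrix $G$ adds $v(\det G)$ to $|e|$. Let $\Delta(N)\geq 0$ be the infimum of $|e|$ over all bases of $N_L$ contained in $N^+$.

It suffices to prove that $\Delta(N)=0$. Indeed, if $e\subseteq N^+$ and $|e|<\epsilon$, choose $c$ with $\dv c\geq Z(e)$ and $v(c)<\epsilon$. Choose a level $R''$ over which $c$ and $e$ are defined. Cramer's rule, applied at each height one prime, gives $c\,(N\otimes R'')^{**}\subseteq\bigoplus R''e_i$.

Let $V$ be the valuation ring of $v$, and let $\delta>0$. We use two observations.
\begin{enumerate}
\item[(i)] Every nonzero $w\in N_L$ has a multiple $w'=\lambda w\in N^+$ with $\nu(\dv w')<\delta$. To find it, take $\dv\lambda\geq-\dv w$ with $v(\lambda)<\nu(-\dv w)+\delta$.
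\item[(ii)] Let $\Sigma\subseteq N^+$ be a finite set spanning $N_L$, and let $e\subseteq\Sigma$ be a basis for which $|e|$ is least. Then $\Sigma$ lies in the $V$-span of $e$, by Cramer's rule.
\end{enumerate}
We induct on the rank $r$, for all levels at once. The case $r=1$ is (i).

Let $r=2$ and $n\geq 1$, and put $M=(\Sym^nN)^{**}$, which has rank $n+1$. Factor multiplication by $g$ on $M$ as in Lemma~\ref{uniform}, and take determinants. By the Cauchy--Binet formula, $g^{n+1}$ is a sum of terms $\phi(s_0\wedge\cdots\wedge s_n)$ with $s_i\in M$ and $\phi\in(\bigwedge^{n+1}M)^*$. A term of least value gives a basis $s\subseteq M$ of $M_L$ with $|s|\leq(n+1)v(g)$.

Each $s_i$ is a binary form over the algebraically closed field $L$, so it is a product of $n$ elements of $N_L$. Rescale these factors as in (i), and let $s_i'=\lambda_is_i$ be the product of the rescaled factors. By Gauss's lemma, the divisor of a product is the sum of the divisors of the factors. Hence $v(\lambda_i)=\nu(\dv s_i')-\nu(\dv s_i)\leq n\delta$, and so
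$$|s'|\leq(n+1)(v(g)+n\delta).$$
Apply (ii) to the set of all rescaled factors, obtaining a basis $e=(e_1,e_2)$. Each $s_i'$ lies in the $V$-span of the monomials of degree $n$ in $e_1,e_2$. Therefore
$$|s'|\geq\tbinom{n+1}{2}|e|\geq\tbinom{n+1}{2}\Delta(N).$$
Thus $\Delta(N)\leq 2v(g)/n+2\delta$. As $g$ does not depend on $n$, we get $\Delta(N)=0$.

Let $r\geq 3$, and let $f=(f_1,\ldots,f_r)\subseteq(N^*)^+$ be a basis of $N^*_L$. After enlarging the level, we may assume that $f\subseteq N^*$. The module $N_i=\ker f_i$ is reflexive of rank $r-1$, and it is a direct summand of $N$ in codimension one. By induction there is a basis $e^{(i)}\subseteq N_i^+$ with $|e^{(i)}|<\delta$, computed in $N_i$. Apply (ii) to the union of these bases, obtaining a basis $e$ of $N_L$. Define $f_i'\in N_L^*$ by
$$e^{(i)}_1\wedge\cdots\wedge e^{(i)}_{r-1}\wedge w=f_i'(w)\,e_1\wedge\cdots\wedge e_r.$$
Each $f_i'$ lies in the $V$-span of the dual basis of $e$, so $|f'|\geq-|e|$. Moreover $f_i'=\lambda_if_i$ for some $\lambda_i\in L^\times$, and $\dv f_i'=Z(e^{(i)})-Z(e)$. Since $\dv f_i\geq 0$, we have $v(\lambda_i)\leq\delta-|e|$. Hence
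$$|f|=|f'|-\sum_iv(\lambda_i)\geq(r-1)|e|-r\delta\geq(r-1)\Delta(N)-r\delta.$$
This proves that $\Delta(N^*)\geq(r-1)\Delta(N)$. Exchanging $N$ and $N^*$ gives $\Delta(N)\geq(r-1)^2\Delta(N)$, so $\Delta(N)=0$.
\end{proof}

\section{Tensor Products and Base Change}

We begin with the question whether two big Cohen-Macaulay algebras map to a common one.

\begin{thm}\label{product}
Let $R$ be a complete local domain. If $R$ has positive characteristic or $\dim R\leq 2$, then every tensor product of seeds over $R$ is a seed. Otherwise there is a complete local domain $R'=R[t]/(t^2-c)$ with two balanced big Cohen-Macaulay algebras that map to no common big Cohen-Macaulay $R'$-algebra.
\end{thm}
\begin{proof}
The first claim follows from Theorem~\ref{dietz}, Lemma~\ref{dimtwo}, and the stability of seeds under direct limits.

For the second, choose $A\subseteq A_d\subseteq R$ as in Lemma~\ref{transfer}. The elements $x^{18}(y+x^j)$, for $j\geq 1$, lie in distinct square classes of the fraction field of $A_d$. Only finitely many of them become squares in the fraction field of $R$. Let $c$ be one of the others, so that $R'$ is a domain. By Lemma~\ref{transfer}, $B_c\otimes_AB_R$ and $B_c'\otimes_AB_R$ are big Cohen-Macaulay $R'$-algebras, and their completions are balanced. If an $R'$-algebra $T$ receives both, then $t+h_0$ and $t$ lie in $IT$. So $h_0\in IT$, and $T$ is not a seed.
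\end{proof}

The failure is not confined to severe singularities. Recall from \cite{MS} that a Cohen-Macaulay local ring $R$ is \textit{BCM-rational} if $H^d_\fm(R)\to H^d_\fm(B)$ is injective for every balanced big Cohen-Macaulay algebra $B$.

\begin{thm}\label{cones}
Let $(R,\fm)$ be a three-dimensional complete local ring containing $\qq$. Suppose that $\gr_\fm R$ is Cohen-Macaulay and that $R$ does not have minimal multiplicity. Then $R$ is not BCM-rational, and $R$ has two balanced big Cohen-Macaulay algebras that map to no common one.
\end{thm}
\begin{proof}
Let $\kappa$ be a coefficient field. Choose $x,y,z\in\fm\setminus\fm^2$ whose initial forms are a system of parameters of $\gr_\fm R$, and put $A=\kappa[[x,y,z]]$. Then $\gr_\fm R$ is free over $\gr_\fn A$. Lift a homogeneous basis to $b_0=1,b_1,\ldots,b_s$, and let $w_i$ be the degrees. This makes $R$ a weighted $A$-algebra with $F^j=\fm^j$, and $w_i\geq 1$ for $i\geq 1$.

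The hypothesis on the multiplicity says that $\fm^2\neq(x,y,z)\fm$, so we may assume that $w_1=2$. Theorem~\ref{forcing}, with $k=1$ and $h=0$, gives an algebra $B$ with $b_1\in(x,y,z)B$. As $b_1\notin(x,y,z)R$, the ring $R$ is not BCM-rational.

Next let $A'=\kappa[[x^{1/3},y^{1/3},z^{1/3}]]$. The ring $R\otimes_AA'$ is a weighted $A'$-algebra with basis $b_i$ and weights $3w_i$. Theorem~\ref{forcing}, with $k=3$ and $h=(xyz)^{2/3}$, gives an algebra $B'$ with $b_1+h\in(x,y,z)B'$. Suppose that a balanced big Cohen-Macaulay $R$-algebra $C$ receives both $B$ and $B'$. Then $h\in(x,y,z)C$. But $C$ is a seed over $A'$ and $h\notin(x,y,z)A'$, which is a contradiction.
\end{proof}

\begin{exam}
Theorem~\ref{cones} applies to every three-dimensional complete hypersurface over $\mathbb C$ of multiplicity at least three. This includes the cone $w^3+x^3+y^3+z^3=0$, which has a rational singularity. The theorem also applies to the completed third Veronese subring of $\mathbb C[x,y,z]$, which is an isolated quotient singularity. The algebras obtained are balanced big Cohen-Macaulay over the uncompleted local rings as well, so those rings are not BCM-rational either.
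\end{exam}

We turn to base change. The following lemma is a form of a construction of Gabber \cite{G}.

\begin{lemma}\label{gabber}
Let $(S,\fm_S)$ be a complete local domain with system of parameters $y_1,\ldots,y_e$. Let $v$ be a real valuation that is nonnegative on $S^+$, with $v(\fm_S)>0$. An $S^+$-algebra $D$ is a seed over $S$ if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] If $0\leq i<e$, $s\in D$ and $y_{i+1}s\in(y_1,\ldots,y_i)D$, then $cs\in(y_1,\ldots,y_i)D$ for elements $c\in S^+$ of arbitrarily small value.
\item[(ii)] If $c\in S^+$ and $c\in\fm_SD$, then $v(c)\geq v(\fm_S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the multiplicative set of sequences $(c_n)$ of nonzero elements of $S^+$ with $v(c_n)\to 0$. The algebra $D$ maps diagonally to $W^{-1}\prod_{\mathbb N}D$. Condition (i), applied in each coordinate, shows that all relations on $y_1,\ldots,y_e$ in this ring are trivial. By (ii), no element of $W$ lies in $\fm_S\prod_{\mathbb N}D$. So this ring is big Cohen-Macaulay.
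\end{proof}

\begin{prop}\label{source}
Let $R\to S$ be a local map of complete local domains with $\dim R\leq 2$. If $T$ is a seed over $R$, then $T\otimes_RS$ is a seed over $S$.
\end{prop}
\begin{proof}
By Lemma~\ref{dimtwo} we may replace $R$ by its image in $S$, and we may assume $\dim S>0$. By Theorem~\ref{dietz} we may assume that the characteristic is zero. Choose an embedding $R^+\subseteq S^+$ and a valuation $v$ as in Lemma~\ref{gabber}. We use the term level also when $\dim R<2$.

For each level $R'$, the algebra $T\otimes_RR'$ is solid over $R$ and so is a seed. Hence $T\otimes_RR^+$ maps to a balanced big Cohen-Macaulay $R$-algebra $B$. Likewise $S^+$ is a direct limit of seeds over $S$, so it maps to a balanced big Cohen-Macaulay $S$-algebra $C$. Put
$$D=B\otimes_{R^+}C.$$
As $T\otimes_RS$ maps to $D$, it suffices to check the conditions of Lemma~\ref{gabber}.

For (i), consider a relation $y_{i+1}s=\sum_{j\leq i}y_js_j$ in $D$. It comes from a relation in $N\otimes_{R'}C$, for some level $R'$ and some finitely generated $R'$-submodule $N\subseteq B$. Let $\epsilon>0$. We claim that there is a nonzero $c$ with $v(c)<\epsilon$ in some level $R''\supseteq R'$ such that the map $c:N\to B$ factors as
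$$N\longrightarrow(R'')^r\longrightarrow B,$$
where the first map is $R'$-linear and the second is $R''$-linear.

Note that $B$ is torsion-free over every level. If $\dim R\leq 1$, then $N$ is free and we take $c=1$. If $\dim R=2$, apply Proposition~\ref{almostfree} to $N^{**}$. The map $N\otimes_{R'}R''\to B$ kills the torsion submodule. It then extends to the reflexive hull, since $\Ext^1_{R''}(M,B)=0$ for every module $M$ of finite length. This proves the claim.

The claim gives $C$-linear maps $N\otimes_{R'}C\to C^r\to D$ whose composite is $c$ times the natural map. Our relation is trivial in $C^r$. Hence $cs\in(y_1,\ldots,y_i)D$.

For (ii), let $c\in S^+$ lie in $\fm_SD$. Then $c\in\fm_S(B\otimes_{R'}C)$ for some level $R'$. Choose a module-finite extension $S'\subseteq S^+$ of $S$ that contains $R'$ and $c$. The algebra $B$ is solid over $R'$, and $C$ is solid over $S'$. So $B\otimes_{R'}C=(B\otimes_{R'}S')\otimes_{S'}C$ is solid over $S'$. Choose a linear map $\phi$ from it to $S'$ with $\phi(1)\neq 0$. Then $\phi(1)c^q\in\fm_S^qS'$ for all $q$, which gives $v(c)\geq v(\fm_S)$.
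\end{proof}

The next argument adapts the colon-killers of \cite[Section 8]{D} to a change of characteristic.

\begin{prop}\label{target}
Let $R\to S$ be a local map of complete local domains, where $S$ has characteristic $p>0$. If $T$ is a seed over $R$, then $T\otimes_RS$ is a seed over $S$.
\end{prop}
\begin{proof}
We may assume that $R$ has mixed characteristic, that $d\geq 3$, and that $T=B$ is a balanced big Cohen-Macaulay algebra. The kernel of $R\to S$ contains a minimal prime $Q$ of $pR$. By Theorem~\ref{dietz}, it suffices to show that $B/QB$ is a seed over $R/Q$.

Let $p,x_2,\ldots,x_d$ be a system of parameters of $R$. Since $R$ is a catenary domain, $x_2,\ldots,x_d$ is a system of parameters of $R/Q$. Let $B_1$ be the direct limit of $B/pB$ under iteration of the Frobenius map. It is reduced, and $x_2^n,\ldots,x_d^n$ is a regular sequence on it for every $n$.

Choose $c\in R\setminus Q$ lying in all other minimal primes of $pR$. Then $cQB_1=0$. So multiplication by $c$ carries a relation on $x_2^n,\ldots,x_d^n$ in $B_1/QB_1$ to a relation in $B_1$. Hence $c$ kills the corresponding colon modules of $B_1/QB_1$.

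Suppose that $c^N\in\fm^n(B_1/QB_1)$. Then $c^{Nq}\in\fm^{nq}(B/QB)$ for all large powers $q$ of $p$. Let $v$ be a discrete valuation of $R/Q$ centered on its maximal ideal. As $B/QB$ is solid over $R/Q$, Lemma~\ref{value} gives $Nv(c)\geq n\,v(\fm)$. For fixed $N$ this fails when $n$ is large. So $c$ is a weak durable colon-killer, and $B_1/QB_1$ is a seed over $R/Q$ by Theorem~\ref{dietz}. It is a $B/QB$-algebra, which finishes the proof.
\end{proof}

\begin{thm}\label{basechange}
Let $R\to S$ be a local map of complete local domains, and let $T$ be a seed over $R$. If $S$ has positive characteristic, or $\dim R\leq 2$, or $\dim S\leq 2$, then $T\otimes_RS$ is a seed over $S$.

Conversely, let $d,e\geq 3$. In equal characteristic zero and in each mixed characteristic, there is such a map with $\dim R=d$ and $\dim S=e$, together with a big Cohen-Macaulay $R$-algebra that maps to no big Cohen-Macaulay $S$-algebra.
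\end{thm}
\begin{proof}
The first two cases are Propositions~\ref{target} and \ref{source}. The third follows from Lemma~\ref{dimtwo}, since $T\otimes_RS$ is solid over $S$.

For the converse, let $A$ be as in Section~\ref{secforce}, with the given characteristic, and let $c=x^{19}$. Put
$$R=A[[u_4,\ldots,u_d]][t]/(t^2-c),\qquad S=A[\sqrt x\,][[v_4,\ldots,v_e]].$$
Define an $A$-algebra map $R\to S$ by $t\mapsto x^9\sqrt x$ and $u_i\mapsto 0$. The $R$-algebra $B=B_c\otimes_AA[[u_4,\ldots,u_d]]$ is faithfully flat over $A[[u_4,\ldots,u_d]]$, so it is big Cohen-Macaulay. We have $t+h_0\in IB$, while the image of $t$ lies in $IS$. Thus $h_0\in I(B\otimes_RS)$. By Lemma~\ref{transfer}, $B\otimes_RS$ is not a seed over $S$.
\end{proof}

\begin{remk}
Theorem~\ref{intmain} is a classification of individual rings, whereas Theorems~\ref{product} and \ref{basechange} are sharp in terms of dimension and characteristic. Over a regular ring, flatness shows that tensor products and base change always preserve seeds. We have not determined which singular rings of characteristic zero and dimension at least three share these properties. For example, Theorem~\ref{cones} does not cover the three-dimensional quadric cone.
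\end{remk}

\section{Seeds and Solid Algebras}

Dietz asked in \cite[Section 2]{D} whether solid algebras and seeds are the same in positive characteristic. The answer is no, and the dividing line is again dimension two. The example uses the familiar three equations that cut out Hartshorne's union of two planes in affine four-space.

\begin{prop}
Let $R$ be a complete local domain of any characteristic. Every solid $R$-algebra is a seed if and only if $\dim R\leq 2$.
\end{prop}
\begin{proof}
One direction is Lemma~\ref{dimtwo}. Suppose that $x,y,z$ is part of a system of parameters, and put
$$T=R[s,t,u,v]/(su-x,\ tv-y,\ sv+tu-z).$$
Give $s,t$ degree $1$ and $u,v$ degree $-1$. The degree zero part of $\zz[s,t,u,v]$ is free over the polynomial ring $\zz[su,tv,sv+tu]$, with basis $1,sv$. So this polynomial ring is a direct summand of $\zz[s,t,u,v]$. By base change $R$ is a direct summand of $T$, and $T$ is solid.

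Suppose that $T$ maps to a balanced big Cohen-Macaulay algebra $B$, and let $P$ be a prime of $B$ containing $\fm B$. The elements $sv$ and $tu$ are roots of $W^2-zW+xy$, so they lie in $P$. Thus $(s,t)(u,v)\subseteq P$, and by symmetry we may assume that $(s,t)B\neq B$. This ideal contains the regular sequence $x,y,z$. So the Koszul cohomology $H^i(s,t;B)$ vanishes for $i\leq 2$. But $H^2(s,t;B)=B/(s,t)B\neq 0$, a contradiction.
\end{proof}

\begin{thebibliography}{MSTWW}

\bibitem[An1]{An1} \textsc{Y. Andr\'e}, \textit{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem[An2]{An2} \textsc{Y. Andr\'e}, \textit{Weak functoriality of Cohen-Macaulay algebras}, J. Amer. Math. Soc. \textbf{33} (2020), 363--380.

\bibitem[BS]{BS} \textsc{H. Brenner} and \textsc{A. St\"abler}, \textit{Dagger closure and solid closure in graded dimension two}, arXiv:1104.3748.

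\bibitem[BH]{BH} \textsc{W. Bruns} and \textsc{J. Herzog}, \textit{Cohen-Macaulay Rings}, Cambridge University Press, Cambridge, 1993.

\bibitem[\v CS]{CS} \textsc{K. \v Cesnavi\v cius} and \textsc{P. Scholze}, \textit{Purity for flat cohomology}, Ann. of Math. (2) \textbf{199} (2024), 51--180.

\bibitem[D]{D} \textsc{G. D. Dietz}, \textit{Big Cohen-Macaulay algebras and seeds}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5959--5989.

\bibitem[DR]{DR} \textsc{G. D. Dietz} and \textsc{Rebecca R.G.}, \textit{Big Cohen-Macaulay and seed algebras in equal characteristic zero via ultraproducts}, arXiv:1608.08193.

\bibitem[G]{G} \textsc{O. Gabber}, \textit{Observations made after the MSRI workshop on homological conjectures}, notes, 2018.

\bibitem[Ho]{Ho} \textsc{M. Hochster}, \textit{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem[HH1]{HH92} \textsc{M. Hochster} and \textsc{C. Huneke}, \textit{Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

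\bibitem[HH2]{HH95} \textsc{M. Hochster} and \textsc{C. Huneke}, \textit{Applications of the existence of big Cohen-Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

\bibitem[IMSW]{IMSW} \textsc{S. B. Iyengar}, \textsc{L. Ma}, \textsc{K. Schwede}, and \textsc{M. E. Walker}, \textit{Maximal Cohen-Macaulay complexes and their uses: a partial survey}, arXiv:2106.08173.

\bibitem[MS]{MS} \textsc{L. Ma} and \textsc{K. Schwede}, \textit{Singularities in mixed characteristic via perfectoid big Cohen-Macaulay algebras}, arXiv:1806.09567.

\bibitem[MSTWW]{MSTWW} \textsc{L. Ma}, \textsc{K. Schwede}, \textsc{K. Tucker}, \textsc{J. Waldron}, and \textsc{J. Witaszek}, \textit{An analog of adjoint ideals and PLT singularities in mixed characteristic}, arXiv:1910.14665.

\bibitem[Ro]{Ro} \textsc{P. Roberts}, \textit{A computation of local cohomology}, Contemp. Math. \textbf{159} (1994), 351--356.

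\bibitem[RT]{RT} \textsc{D. Roy} and \textsc{J. L. Thunder}, \textit{An absolute Siegel's lemma}, J. Reine Angew. Math. \textbf{476} (1996), 1--26.

\bibitem[Sc]{Sc} \textsc{K. Schwede}, \textit{Factoring maps to big Cohen-Macaulay algebras through blowups}, arXiv:2607.08965.

\bibitem[St]{St} \textsc{The Stacks Project Authors}, \textit{The Stacks Project}, stacks.math.columbia.edu.

\bibitem[T]{T} \textsc{B. To\"en}, \textit{Champs affines}, Selecta Math. (N.S.) \textbf{12} (2006), 39--135.

\bibitem[Y]{Y} \textsc{T. Yamaguchi}, \textit{Big Cohen-Macaulay test ideals in equal characteristic zero via ultraproducts}, arXiv:2207.04247.

\end{thebibliography}
\end{document}
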